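\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}
\newcommand{\opt}{\textnormal{\textsc{opt}}}
\newcommand{\match}{\operatorname{match}}
\newcommand{\Seg}{\textnormal{\textsc{Segment}}}
\newcommand{\Bd}{\textnormal{\textsc{Boundary}}}
\newcommand{\WL}{\textnormal{\textsc{Weighted-Line}}}
\newcommand{\problem}[3]{\begin{center}\begin{tabular}{|r p{0.78\textwidth}|}\hline
\multicolumn{2}{|l|}{\textsc{#1}}\\ \textit{Instance:}&#2\\ \textit{Problem:}&#3\\ \hline
\end{tabular}\end{center}}

\title{The Complexity of Barrier Coverage with\\ Minimum Aggregate Movement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{barrier coverage} problem, $n$ sensors have to be moved onto a barrier so that they cover it and the total movement is minimum. For sensors of equal radius that start on the line containing the barrier, the problem is solvable in polynomial time. For sensors of equal radius that start in the plane, its complexity has been open.

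We solve the planar problem to additive error $\varepsilon$ in time polynomial in the input size and $\log(1/\varepsilon)$. We do the same for deploying all sensors from the interior of a disc or a simple polygon to its boundary. The key is that a natural linear relaxation has no integrality gap. We also answer two questions of Gaspers, Gudmundsson, Mestre and R\"ummele (2017) about sensors on a line. The weighted problem is solvable exactly in polynomial time for equal radii, but is NP-hard to approximate within any factor $2^{\mathrm{poly}(n)}$ once the radii may differ by a factor $1+\varepsilon$. The unweighted problem with radii in $\{1,\dots,k\}$ is W[1]-hard when parameterized by $k$.
\end{abstract}

\section{Introduction}

A region can be protected against intruders by a chain of sensors along its border. Mobile sensors are scattered first and travel to the border afterwards, and travelling consumes energy. This leads to the \emph{min-sum barrier coverage} problem. In its one-dimensional form, sensor $i$ starts at $x_i\in\mathbb R$ and has radius $r_i$. We must choose positions $y_i$ with $[0,L]\subseteq\bigcup_i[y_i-r_i,y_i+r_i]$ so as to minimise $\sum_i|x_i-y_i|$. We write $r_{\max}$ for the largest radius and $\rho$ for the ratio of the largest radius to the smallest.

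If all radii are equal, some optimal solution keeps the sensors in their original order, and the known exact algorithms rely on this. The property fails when the sensors start in the plane, when they have weights, and when their radii differ. We study all three situations. The first two give the following problems, in which all input numbers are rational.

\problem{Segment}{Sensors $s_1,\dots,s_n$ in the plane, a radius $r>0$, and a length $L>0$.}{Move a subset of the sensors to the $x$-axis so that they cover $[0,L]$, minimising the total Euclidean distance.}

\problem{Boundary}{A disc or simple polygon $R$, sensors $s_1,\dots,s_n\in R$, and a radius $r>0$ given as a fraction of the perimeter.}{Move all sensors to $\partial R$ along paths in $R$ of minimum total length, so that every point of $\partial R$ is within distance $r$ of a sensor, measured along $\partial R$.}

\problem{Weighted-Line}{Positions $x_1,\dots,x_n$, weights $w_1,\dots,w_n\ge0$, a radius $r>0$, and $L>0$.}{Find $y$ with $[0,L]\subseteq\bigcup_i[y_i-r,y_i+r]$ minimising $\sum_iw_i|x_i-y_i|$.}

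For a disc and $r=1/(2n)$, \Bd{} is the problem of moving $n$ points to the vertices of an inscribed regular $n$-gon~\cite{BBH}.

\subsection{Our Results and Related Work}

\paragraph*{The Min-Sum model in the plane.}
With arbitrary radii the problem is NP-hard~\cite{Czy,Dob}. Cherry, Gudmundsson and Mestre~\cite{CGM} solved the $L_1$ version of \Seg{} in $O(n^4)$ time, which gives a $\sqrt2$-approximation for \Seg. Erzin and Lagutkina~\cite{EL} gave an FPTAS for the variant in which neighbouring discs must touch, and record that the complexity of \Seg{} is open. For the regular $n$-gon problem there are approximation schemes with running time polynomial in $1/\varepsilon$~\cite{BBH,CKSS}, and an exact algorithm when all sensors start on the circle~\cite{CTWW}.

Theorem~\ref{thm:main} solves \Seg{} and \Bd{} in time polynomial in the input size and the number of bits of precision. The solution covers the barrier exactly; the error is only in its cost. Some such qualification is to be expected, since even comparing the cost of a given solution with a rational number is a sum-of-square-roots problem. We do not claim to decide such comparisons.

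The proof shows that a linear relaxation can be rounded without loss. The closest precedent is due to Verma and Dessouky~\cite{VD}, who showed that the relaxation for scheduling unit jobs with weighted earliness and tardiness has an integral optimum. Our treatment of \WL{} adapts their nesting idea. In the plane we must also deal with unused sensors, closed barriers, and a continuum of possible destinations.

\paragraph*{The Min-Sum model on a line.}
Czyzowicz et al.~\cite{Czy} gave a quadratic algorithm for equal radii, improved to $O(n\log n)$ by Andrews and Wang~\cite{AW}. For arbitrary radii there is an FPTAS if the sensors start outside the barrier~\cite{BFGT}. In general, Gaspers et al.~\cite{GGMR} gave an $O(\rho)$-approximation and ruled out a factor $\rho^{1-\varepsilon}$. They also proved W[1]-hardness in the number of moved sensors, and fixed-parameter tractability in the budget. They asked how well the weighted problem can be approximated, and whether the problem with radii $1,\dots,k$ is fixed-parameter tractable in $k$.

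We answer both questions. The weighted problem is polynomial for $\rho=1$ (Theorem~\ref{thm:main}) and inapproximable for $\rho\le1+\varepsilon$ (Theorem~\ref{thm:inapprox}). The unweighted problem is W[1]-hard in $r_{\max}$ (Theorem~\ref{thm:w1}). The reduction also shows that, for $d$ distinct radii, the exponent $O(d)$ of the obvious dynamic program is nearly optimal.

\paragraph*{The Min-Max model.}
Minimising the largest movement is better understood. Polynomial algorithms are known for arbitrary radii on a line~\cite{CGLW}, for equal radii in the plane~\cite{LS}, and for the regular $n$-gon problem~\cite{BBH,CTWW}.

\section{Fractional Solutions}\label{sec:frac}

This section proves our main algorithmic result. An instance is feasible exactly when $2rn$ is at least the length of the barrier, which we assume from now on.

\begin{theorem}\label{thm:main}
For \Seg{} and \Bd, a solution of cost at most $\opt+\varepsilon$ can be computed in time polynomial in the input size and $\log(1/\varepsilon)$. \WL{} can be solved exactly in polynomial time.
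\end{theorem}

We describe a destination by a number $y$ and write $c_i(y)$ for the cost of moving sensor $i$ there. For \Seg{} and \WL{} let $J=[-r,L+r]$. For \Bd{} let $J=[0,1]$ parameterize $\partial R$ at constant speed. A \emph{layout} is a sequence $y_1,\dots,y_m\in J$, not necessarily increasing, such that $y_{l+1}-y_l\le2r$ for all $l<m$ and
\begin{itemize}
\item $m\le n$, $y_1\le r$ and $y_m\ge L-r$, for \Seg{} and \WL;
\item $m=n$ and $y_1+1-y_n\le2r$, for \Bd.
\end{itemize}
Sorting the destinations of a solution that lie in $J$ gives a layout. Conversely, every layout covers the barrier, because a point $p$ is covered by the first $y_l$ with $y_l\ge p-r$. (For \Bd, first extend the sequence in both directions by $y_{l+n}=y_l+1$.)

A \emph{column} is a layout together with a sensor $a_l$ for each position $y_l$. Its cost is $\sum_lc_{a_l}(y_l)$. A sensor may be used several times in a column. A \emph{fractional solution} is a rational probability distribution on finitely many columns that uses every sensor at most once in expectation. Its cost is the expected cost of a column.

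In Section~\ref{ssec:quality} we round fractional solutions without increasing the cost. In Section~\ref{ssec:compute} we compute them.

\subsection{Quality of Fractional Solutions}\label{ssec:quality}

For a multiset $Y$ of at most $n$ positions, let $\match(Y)$ be the minimum cost of assigning distinct sensors to its elements. The next lemma is the heart of the algorithm.

\begin{lemma}\label{lem:interleave}
Suppose that positions $p_1\le\dots\le p_K$ are assigned to sensors at total cost $C$. Suppose that every sensor receives at most $N$ positions in the case of \Seg, and exactly $N$ in the other two cases. Let $Y_a$ be the multiset $\{p_j:j\equiv a\pmod N\}$. Then
\[\sum_{a=1}^N\match(Y_a)\le C.\]
\end{lemma}

\begin{proof}
In the first two cases below we use that both sides are continuous in the positions, the sensors and the weights. We may therefore perturb these, and in particular assume $p_1<\dots<p_K$. We then pass to a cheapest assignment satisfying the hypothesis, and prove the following.
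\begin{itemize}
\item[$(*)$] If $p<p'$ belong to sensor $i$, and a position $q\in(p,p')$ belongs to a sensor $k\ne i$, then $k$ has exactly $N$ positions and all of them lie in $(p,p')$.
\end{itemize}
This suffices. If $p_j<p_{j'}$ are successive positions of one sensor, then by $(*)$ the number of positions between them is a multiple of $N$, so $j'\equiv j+1\pmod N$. The at most $N$ positions of a sensor therefore lie in different classes $Y_a$, and the assignment uses distinct sensors within each class.

\medskip\noindent Case 1: \Seg.
Reflecting a sensor in the axis does not change its costs. So we may assume that the sensors are distinct and strictly above the axis, and that no two are collinear with any $p_j$.

Join every position to its sensor by a segment. We claim that segments $s_ip$ and $s_kq$ with $i\ne k$ are disjoint. If they meet in a point $o$, then
\[|s_iq|+|s_kp|\le|s_io|+|oq|+|s_ko|+|op|=|s_ip|+|s_kq|.\]
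We have $o\ne q$, since $s_ip$ meets the axis only in $p$. Equality would thus put both $s_i$ and $s_k$ on the line through $o$ and $q$. Hence exchanging $p$ and $q$ lowers the cost, a contradiction.

In the situation of $(*)$, the segment $qs_k$ enters the triangle $s_ipp'$ through its base and does not meet the other two sides. So $s_k$ lies in the interior of the triangle, and by disjointness all positions of $k$ lie in $(p,p')$. As $s_k$ is interior, we also have $|s_kp|+|s_kp'|<|s_ip|+|s_ip'|$. If $k$ had fewer than $N$ positions, giving it one of $p,p'$ would lower the cost. This proves $(*)$.

\medskip\noindent Case 2: \WL.
We may assume that the weights are distinct. In the situation of $(*)$ put $g=c_i-c_k$. Exchanging $q$ with $p$ or $p'$ does not lower the cost, so $g(q)\ge\max\{g(p),g(p')\}$. If $w_i>w_k$, then $g$ is strictly decreasing up to $x_i$ and strictly increasing afterwards, which makes this impossible. Hence $w_k>w_i$. If $k$ had a position outside $(p,p')$, then $p$ or $p'$ would lie between two positions of $k$, and the same argument would give $w_i>w_k$. This proves $(*)$.

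\medskip\noindent Case 3: \Bd.
Shortest paths in a polygon may overlap even after a perturbation. We therefore use face potentials, a standard tool for planar flows~\cite{Has}.

Draw a shortest path in $R$ to each $p_j$ from its sensor. The union of these paths is a plane graph, with vertices at all endpoints, bends and crossings. Add a vertex $\infty$ outside $R$, and join each $p_j$ to it by an edge $e_j$ outside $R$. Do this without crossings, so that $e_1,\dots,e_K$ appear in cyclic order around $\infty$. Send one unit along each path and on through the corresponding $e_j$. Cancel opposite units, and orient the edges so that the resulting flow $f$ is nonnegative. Its total length inside $R$ is at most $C$.

The net outflow of every vertex is a multiple of $N$. By planar duality there is a function $\phi$ from the faces to $\mathbb Z_N$ with
\[\phi(\mathrm{left}(e))-\phi(\mathrm{right}(e))\equiv f(e)\pmod N\]
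for every edge $e$. Give the units on $e$ the colours $\phi(\mathrm{right}(e))+1,\dots,\phi(\mathrm{right}(e))+f(e)$ in $\mathbb Z_N$.

Going counterclockwise around a vertex $v$ traces a closed walk on the cycle $\mathbb Z_N$. An outgoing unit of colour $a$ is a step from $a-1$ to $a$, and an incoming unit is the reverse step. A closed walk crosses every edge of a cycle the same net number of times. So all colours have the same net outflow at $v$, and for $v\ne\infty$ this is the number of sensors located at $v$.

The edges $e_1,\dots,e_K$ carry one unit each, so their colours are consecutive. Each colour therefore reaches $\infty$ through the positions of one class $Y_a$, and different colours use different classes. Decomposing a colour into paths and cycles matches the $n$ sensors to its class along paths in $R$. Summing over the colours proves the lemma.
\end{proof}

\begin{lemma}\label{lem:round}
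Given a fractional solution of cost $C$ with rational positions, we can compute in polynomial time a list of multisets that all cover the barrier, one of which satisfies $\match(Y)\le C$. Each has at most $n$ elements, and exactly $n$ for \Bd.
\end{lemma}

\begin{proof}
Let $N$ be a common denominator of the probabilities, and take $N\xi$ copies of each column of probability $\xi$. These $N$ columns cost $NC$ in total and use each sensor at most $N$ times. For \Bd{} they have $nN$ positions, so each sensor is used exactly $N$ times. For \WL{} we achieve the same by giving sensor $i$ extra copies of $x_i$, at no cost. Sort all positions as $p_1\le\dots\le p_K$. By Lemma~\ref{lem:interleave}, some class has $\match(Y_a)\le C$.

Every point of the barrier is covered by each of the $N$ columns. The positions covering it are consecutive in the sorted list (cyclically for \Bd, where $N$ divides $K$). Hence they include a member of every class, and every $Y_a$ covers the barrier.

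The number $N$ may be exponential, so we store the distinct positions with their multiplicities. For $1\le a<N$, we have $Y_a\ne Y_{a+1}$ only if $a\equiv K$, or $a\equiv j$ for some $j$ with $p_j\ne p_{j+1}$. There are thus only polynomially many different classes, and each can be read off from the multiplicities.
\end{proof}

\subsection{Computing Good Fractional Solutions}\label{ssec:compute}

We work on an exponentially fine grid $\Gamma=\delta\mathbb Z\cap J$, where $1$, $r$ and $L$ (if present) are integer multiples of $\delta$. A \emph{run} is a set of consecutive grid points. A function on $\Gamma$ is \emph{piecewise polynomial} if it is given by an explicit partition of $\Gamma$ into runs and a list of rational polynomial coefficients for each run. We use the standard fact that, by real root isolation, a run can be split in polynomial time into runs on which a given polynomial has constant sign. The next lemma is routine, and is proved in the appendix.

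\begin{lemma}\label{lem:poly}
For \Seg{} and \Bd, given $\eta>0$, we can compute $\delta$ and piecewise polynomial functions $\tilde c_i$ such that $|\tilde c_i(y)-c_i(y')|\le\eta$ whenever $y\in\Gamma$, $y'\in J$ and $|y-y'|\le\delta$. The time is polynomial in the input size and $\log(1/\eta)$.
\end{lemma}

We do not know a small set of candidate destinations for the original problem. However, such a set exists once the sensors have prices and may be reused.

\begin{lemma}\label{lem:price}
Given piecewise polynomial functions $\tilde c_i$ and rationals $u_i$, a column with positions in $\Gamma$ that minimises $\sum_l(\tilde c_{a_l}(y_l)+u_{a_l})$ can be found in polynomial time.
\end{lemma}

\begin{proof}
By comparing the functions $\tilde c_i+u_i$ pairwise, we obtain their minimum $\lambda$ as a piecewise polynomial function. For each admissible $m$ we must then minimise $\sum_l\lambda(y_l)$ over layouts in $\Gamma^m$.

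Call the constraints that involve $2r$ \emph{gap constraints}. Those that hold with equality join the indices of a layout into \emph{blocks}. A block is an interval of indices, cyclic for \Bd, so there are $O(n^2)$ possible blocks. The positions in a block are $\theta$ plus fixed offsets, where $\theta$ is its first position. The values $\theta\in\Gamma$ for which these positions satisfy their individual bounds form a run, and the cost of the block is piecewise polynomial in $\theta$. Using the roots of the derivatives, split this run into polynomially many runs on which the cost is monotone. Let $Q$ contain the positions of every possible block at both ends of each of its runs.

We claim that some optimal layout has all its positions in $Q$. Take an optimal layout with as many tight gap constraints as possible. Slide one block, a grid step at a time, to the end of its run in a direction in which the cost does not increase. Tight gap constraints stay tight. Every other gap constraint has slack at least $\delta$, so a step preserves feasibility, and hence optimality. By the choice of the layout, no further gap constraint becomes tight, so we can continue to the end of the run. Doing this for each block proves the claim.

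The best layout in $Q^m$ is found by trying every $y_1\in Q$ and running a dynamic program over the pairs $(l,y_l)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider first \Seg{} and \Bd, and apply Lemma~\ref{lem:poly} with $\eta=\varepsilon/(4n)$. Finding a fractional solution on $\Gamma$ that is cheapest under $\tilde c$ is a linear program with $n+1$ rows. Its dual is
\[\max\Big\{\mu-\sum_iu_i\ :\ u\ge0,\quad \mu\le\sum_l\big(\tilde c_{a_l}(y_l)+u_{a_l}\big)\text{ for every column on }\Gamma\Big\}.\]
Every dual constraint has polynomial encoding length, and Lemma~\ref{lem:price} is an exact separation oracle. Under these conditions the ellipsoid method solves the dual in polynomial time. It also yields an optimal primal solution supported on the polynomially many columns returned by the oracle~\cite[Chapter~6]{GLS}.

For $\theta\in[0,1)$, the map $y\mapsto\delta\lfloor y/\delta+\theta\rfloor$ is monotone, fixes grid points, and commutes with translation by $\delta$. It therefore takes layouts to layouts on $\Gamma$. Applying it to an optimal solution shows that the linear program has value at most $\opt+n\eta$. So the fractional solution we found has true cost at most $\opt+2n\eta$.

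Apply Lemma~\ref{lem:round}, compute a minimum-cost matching under $\tilde c$ for every multiset on the list, and return the best one. Its true cost is at most $\opt+4n\eta=\opt+\varepsilon$.

For \WL, choose $\delta$ so that every $x_i$ is also a multiple of $\delta$, and take $\tilde c_i=c_i$. Each $c_i$ is linear between adjacent grid points. For uniformly random $\theta$, the map above therefore preserves the cost in expectation. The linear program thus has value at most $\opt$, and no later step introduces an error.
\end{proof}

\section{Inapproximability Results}

Without weights, a small ratio $\rho$ guarantees a constant-factor approximation~\cite{GGMR}. A simple variant of the partition reductions in~\cite{Czy,GGMR} shows that with weights nothing of this kind holds.

\begin{theorem}\label{thm:inapprox}
Fix $\varepsilon>0$ and a polynomial $p$. Unless $\mathrm P=\mathrm{NP}$, weighted barrier coverage on a line has no polynomial-time $2^{p(n)}$-approximation, even if $\rho\le1+\varepsilon$.
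\end{theorem}

\begin{proof}
Given positive integers $a_1,\dots,a_{2q}$ with sum $2S$, it is NP-complete to decide whether $q$ of them have sum $S$~\cite{GJ}. Let $A=2S+\lceil2S/\varepsilon\rceil$, $n=2q+1$ and $L=2(nA+2S)$. Place sensors of radius $A+a_i$ and weight $1$ at the origin. Place one sensor of radius $A$ and weight $W=2^{p(n)}nL$ at $L/2$. Then $\rho\le1+\varepsilon$.

The diameters sum to $L$, so every solution tiles the barrier. Suppose that $j$ sensors end up to the left of the heavy one, and that their numbers $a_i$ sum to $\sigma$. Then the heavy sensor moves by $2|(j-q)A+\sigma-S|$, which is zero exactly when $j=q$ and $\sigma=S$. So the optimum is at most $nL$ for a yes-instance and at least $2W$ for a no-instance.
\end{proof}

\section{Parameterized Complexity}

We now return to unweighted sensors on a line, in the integer formulation of~\cite{GGMR}.

\problem{Barrier-Coverage}{Sensors with integer positions and radii, and integers $L$ and $\beta$.}{Can $[0,L]$ be covered with total movement at most $\beta$?}

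With $d$ distinct radii, this problem can be solved in time $n^d$ times a polynomial in $r_{\max}$ and the input size. Indeed, some optimal solution is integral~\cite{GGMR} and keeps sensors of equal radius in order. A dynamic program then only has to record the covered prefix of the barrier and the number of sensors of each radius considered so far. We show that the exponent has to grow with $d$.

\begin{theorem}\label{thm:w1}
\textnormal{\textsc{Barrier-Coverage}} is W[1]-hard when parameterized by $r_{\max}$, even if the instance $I$ is written in unary. Unless the Exponential Time Hypothesis (ETH) fails, it cannot be solved in time $f(r_{\max})\,|I|^{o(d/\log d)}$ for any computable $f$.
\end{theorem}

\subsection{Two Auxiliary Problems}

We reduce from the following problem.

\problem{Paired-Path}{An integer $B\ge1$, relations $R_1,\dots,R_{m-1}\subseteq\{0,\dots,B\}^2$, and a perfect matching $M$ on $\{1,\dots,m\}$.}{Are there $v_1,\dots,v_m$ with $(v_i,v_{i+1})\in R_i$ for all $i<m$ and $v_i=v_j$ for all $ij\in M$?}

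A constraint satisfaction instance with $q$ binary constraints can be written in this form with $m=4q$. Give a variable $x$ with $h$ occurrences the copies $x^{(a)}$, $a\in\mathbb Z_h$. For a constraint containing the $a$-th occurrence of $x$ and the $b$-th of $y$, append $x^{(a-1)},x^{(a)},y^{(b-1)},y^{(b)}$ to the path. Relate these four entries by equality, the constraint, and equality, and leave consecutive quadruples unconstrained. Every copy appears twice, and $M$ pairs its two appearances.

Since \textsc{Clique} is such a constraint problem, \textsc{Paired-Path} is W[1]-hard in $m$. Marx~\cite{Marx} showed that, under ETH, instances with $q$ binary constraints and domain size $B$ cannot be solved in time $f(q)B^{o(q/\log q)}$. So \textsc{Paired-Path} has no $f(m)B^{o(m/\log m)}$ algorithm under ETH.

The second problem models a barrier that is tiled by unit sensors except for some gaps. A \emph{supply instance} has \emph{items} with integer positions $x_i$ and integer sizes $s_i\ge2$. It also has \emph{bins} with distinct integer positions $z_j$ and integer demands $g_j\ge0$. A \emph{plan} moves each item to a position $y_i$ and lets it supply amounts $f_{ij}\ge0$, where $\sum_jf_{ij}\le s_i$ and $\sum_if_{ij}=g_j$. Its cost is
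\[\sum_i|x_i-y_i|+\sum_{i,j}f_{ij}\,|y_i-z_j|.\]
A plan is \emph{direct} if the second sum is zero. It is \emph{normal} if $f$ is integral and each $y_i$ is either $x_i$ or the position of a bin. Any plan can be made normal without increasing the cost: move each $y_i$ to a weighted median, and then solve the transportation problem for $f$. Normal plans have integer cost.

\begin{lemma}\label{lem:supply}
From a supply instance and an integer $\beta$, both in unary, we can construct in polynomial time a unary instance of \textnormal{\textsc{Barrier-Coverage}} whose radii are $1$ and the item sizes. It is a yes-instance if some direct plan costs at most $\beta$, and a no-instance if no plan costs at most $\beta$.
\end{lemma}

The proof is in the appendix.

\subsection{The Reduction}

The relations $R_i$ are checked by a single counter that is passed along the line. The equalities in $M$ are checked by $m$ types of large items, called carriers, which start near the origin. The number of carriers of type $i$ sent to the counter encodes $v_i$. One carrier of each type has to stay behind, and its position reveals that number.

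Set
\[\Delta=\sum_{i=1}^m2^{i+2},\qquad T=\Delta^2+1,\qquad t_i=T+2^{i+2}\quad(0\le i\le m+1),\]
and let $\tau=t_1+\dots+t_m$ and $U=2Bt_{m+1}+1$. All $t_i$ are odd, and $\tau$ is even.

\begin{obs}\label{obs:numbers}
For nonnegative integers $n_1,\dots,n_m$,
\[\sum_{i=1}^mn_it_i^2+T^2\max\Big\{0,\ \tau-\sum_{i=1}^mn_it_i\Big\}\ \ge\ \sum_{i=1}^mt_i^2,\]
with equality only if every $n_i$ is $1$.
\end{obs}

\begin{proof}
Note that $T>8m\Delta$. The right side is at most $mT^2+2T\Delta+\Delta^2<(m+1)T^2$. Suppose that the left side is no larger than the right. Then $\sum n_i\le m$. If $\sum n_i<m$, the maximum is at least $T-m\Delta\ge m+1$, which is too large. So $\sum n_i=m$ and the maximum is $0$, which gives $\sum n_i2^{i+2}\ge\Delta$. If this were strict, the left side would be at least $mT^2+2T(\Delta+1)$, again too large. Thus $\Delta$, which has $m$ ones in binary, is a sum of $m$ powers of two. These must be distinct, so every $n_i$ is $1$.
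\end{proof}

\paragraph*{The counter program.}
Let $R_0=\{0\}\times\{0,\dots,B\}$ and $R_m=\{0,\dots,B\}\times\{0\}$. The counter starts at $0$ and passes through stage $0$, port $1$, stage $1$, \dots, port $m$, stage $m$.

\emph{Port} $i$ adds $t_i(N_i-B)$ for a freely chosen integer $N_i\ge0$, and the result must lie in $[0,U-1]$. A \emph{stage} is a sequence of \emph{steps}. A step adds one of two given numbers, and the result must lie in a given range. For each $(b,a)\in R_i$, stage $i$ has the following three steps, where $\alpha=2t_ib$ and $\alpha'=t_{i+1}a$:
\begin{enumerate}
\item add $0$ or $4U$, with range $[0,\,4U+\alpha]$;
\item add $-8U$ or $0$, with range $[\alpha-4U,\,2U-1]$;
\item add $0$ or $5U+\alpha'-\alpha$, with range $[0,\,2U-1]$.
\end{enumerate}
The stage ends with a step that adds $-3U$ or $-U$, with range $[0,U-1]$.

Suppose that the three steps start from a value $c\in[0,2U-1]$. The ranges force the three added numbers to be all zero or all nonzero. In the second case we say that the pair is \emph{selected}. This is possible exactly when $c\le\alpha$ (step 1) and $c\ge\alpha$ (step 2), and it changes the counter to $U+\alpha'$. After that, no other pair of the stage can be selected, and the last step requires that one was. So stage $i$ turns $2t_ib$ into $t_{i+1}a$ for some $(b,a)\in R_i$. We obtain the following.

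\begin{obs}\label{obs:program}
The executions of the program correspond to the choices of pairs $(b_i,a_{i+1})\in R_i$ for $0\le i\le m$. In such an execution $N_i=B+2b_i-a_i\in[0,3B]$, and the final value is $0$.
\end{obs}

\paragraph*{The coarse instance.}
We next build a supply instance that simulates the program. For use in the analysis, each item gets a \emph{price} $u\ge0$, and each bin away from the origin gets a \emph{rate} $\lambda>0$.

A step that adds $-\delta$ or $-\delta+w$, where $\delta\ge0$ and $w>0$, is represented by a \emph{group} of $w$ consecutive bins. Let $\Lambda$ be $20$ times the total number of bins in all groups.

\begin{itemize}
\item \emph{Main bins} have rate $3$. For $0\le i\le m$, there is one at every multiple of $20$ in $[\Lambda(t_i^2+2t_i),\ \Lambda(t_{i+1}^2-2t_{i+1})]$. This interval has length at least $\Lambda$. Its first bins form the groups of stage $i$, in order.

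\item \emph{Ports and dumps.} For $1\le i\le m$, port $i$ is a bin at $\Lambda t_i^2$ and dump $i$ is a bin at $-\Lambda t_i^2$. Both have rate $\Lambda t_i/3$. The dump has demand $18Bt_i$. At distance $2\Lambda t_i$ to its left there are $3Bt_i$ items of size $6$ and price $0$.

\item \emph{Counter bins} are the main bins and the ports. Each has a \emph{decrement} $\delta\ge0$ and a \emph{range} $[\ell,h]\ni0$. The first bin of a group takes the $\delta$ of its step, and the last takes the range of the step. Port $i$ has decrement $t_iB$ and range $[0,U-1]$. All other decrements are $0$. All other ranges are $[-20U,20U]$, which is never restrictive. Finally, the range of the rightmost counter bin is replaced by $\{0\}$. A counter bin has demand $6(h-\ell^-+\delta)$, where $\ell^-$ is the lower end of the previous range, or $0$ for the first bin.

\item \emph{Tokens} have size $6$. There are $h-\ell$ of them between a counter bin with range $[\ell,h]$ and the next counter bin. Between two main bins they lie at the midpoint and have price $8$. Between a main bin and a port they lie at distance $9$ from the main bin and have price $9$.

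\item \emph{Links} have size $3$. Between main bins at $z$ and $z+20$ of the same group, we put links of price $1$ at $z+8$ and $z+12$. We also put a \emph{small bin} of demand $6$ and rate $1$ at $z+10$, and three \emph{spares} of size $2$ and price $0$ at $z+12$. Each group has two further \emph{end links} of price $0$, at distance $9$ to the left of its first bin and to the right of its last bin.

\item \emph{The centre} is a bin at $0$ with demand $6(3B+1)\tau$. The \emph{central items} also start at $0$. They are $3B\tau/2$ \emph{fillers} of size $12$ and price $0$ and, for $1\le i\le m$, $3B+1$ \emph{carriers} of type $i$, of size $6t_i$ and price $\Lambda t_i^2$.
\end{itemize}

Everything other than the centre and the central items lies at distance more than $\Lambda T^2$ from $0$. For every item and every bin other than the centre,
\begin{equation}\label{eq:dual}
u+|x-z|\ \ge\ s\lambda .
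\end{equation}
We say that the item \emph{serves} the bin if equality holds. This happens exactly in the following cases.
\begin{center}
\begin{tabular}{l|l}
item & bins served\\\hline
token & the two adjacent counter bins\\
link of price $1$ & the nearest main bin and the nearest small bin\\
end link & the nearest main bin\\
spare & the nearest small bin\\
item next to dump $i$ & dump $i$\\
carrier of type $i$ & port $i$ and dump $i$
\end{tabular}
\end{center}
The equalities are immediate. We check that \eqref{eq:dual} is strict otherwise. At a main bin, the left side is at least $11$ for other links, at least $8$ for spares, and at least $29$ for other items of size $6$. At a small bin, tokens have price above $6$, and all other unlisted items are at distance at least $18$. At port or dump $i$, unlisted items of size $6$ are at distance more than $2\Lambda t_i$, and smaller items are at distance at least $2\Lambda t_i-9$. For a carrier of type $j\ne i$ at these bins, \eqref{eq:dual} reads $\Lambda(t_i^2+t_j^2)>2\Lambda t_it_j$. In the remaining cases the item is central and $s\lambda<\Lambda T^2$.

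Call a plan \emph{proper} if both of the following hold.
\begin{enumerate}
\item[(i)] All fillers and exactly one carrier of each type stay at $0$ and supply their whole size to the centre.
\item[(ii)] Every other item either moves to a bin that it serves and supplies its whole size to that bin, or has price $0$, stays put and supplies nothing.
\end{enumerate}
Give the centre the index $0$, and define the integer
\[\beta_0=\sum_{j\ne0}\lambda_jg_j+\Lambda\sum_{i=1}^mt_i^2-\sum_{\text{items}}u.\]

\begin{lemma}\label{lem:proper}
Every normal plan of the coarse instance costs at least $\beta_0$, with equality exactly when it is proper.
\end{lemma}

\begin{proof}
Put $\lambda_0=\Lambda T^2/6$. Consider an item that moves from $x$ to $y$ and supplies $f_j$ to bin $j$. Let $\varphi=u+|x-y|+\sum_jf_j|y-z_j|$. For a non-central item, \eqref{eq:dual} also holds, strictly, at the centre. Hence
\begin{equation}\label{eq:chain}
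\varphi\ \ge\ \sum_jf_j\Big(\frac{u+|x-y|}{s}+|y-z_j|\Big)\ \ge\ \sum_jf_j\,\frac{u+|x-z_j|}{s}\ \ge\ \sum_jf_j\lambda_j .
\end{equation}
The first inequality is tight only if $\sum_jf_j=s$ or $u+|x-y|=0$. Since $s\ge2$, the second is tight only if $y=z_j$ whenever $f_j>0$. So equality holds throughout exactly when the item behaves as in (ii).

The same conclusion holds for a central item with $y\ne0$. Here we apply \eqref{eq:chain} to the bins $j\ne0$, and use $|y|>\lambda_0$ for the centre. For a central item with $y=0$ we have $\varphi\ge u+\sum_{j\ne0}f_j\lambda_j$, because $|z_j|>\lambda_j$. This is tight only if the item supplies no bin $j\neq0$.

Let $n_i$ carriers of type $i$ stay at $0$. Let $F$ be the amount supplied to the centre by items other than central items that stay at $0$. Summing over all items gives
\[\text{cost}+\sum u\ \ge\ \sum_{j\ne0}\lambda_jg_j+\Lambda\sum_in_it_i^2+\lambda_0F.\]
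The fillers have total size $18B\tau$, so $F\ge6\max\{0,\tau-\sum n_it_i\}$. Observation~\ref{obs:numbers} now shows that the cost is at least $\beta_0$. Equality forces all $n_i=1$ and $F=0$, and then the demand of the centre forces (i). Conversely, a proper plan makes every inequality tight.
\end{proof}

\begin{lemma}\label{lem:simulate}
Every proper plan yields an execution of the program, and every execution arises in this way. In the plan, $N_i$ carriers go to port $i$ and $3B-N_i$ go to dump $i$. The end links of a group are used exactly when its step adds the larger number.
\end{lemma}

\begin{proof}
In a proper plan, the sizes of the items supplying a bin sum exactly to its demand, which is a multiple of $6$. So a main bin of a group gets both of its links or neither. A small bin gets either its two links or its three spares. Links of price $1$ must be used. It follows that either every main bin of a group gets two links, or none gets any.

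All tokens must be used as well. Define the counter value after a counter bin as $c=\ell+k$, where $k$ is the number of the following tokens that move right. Then $c\in[\ell,h]$. If $c^-$ is the previous value, the bin receives $(c^--\ell^-)+(h-c)$ tokens. If its other items have total size $6\sigma$, its demand is met exactly when $c=c^--\delta+\sigma$. A group therefore adds $-\delta$ or $-\delta+w$, and port $i$ adds $t_i(N_i-B)$.

Conversely, an execution determines the movements of the tokens, links and spares by the same equations. Dump $i$ is filled by $3B-N_i$ carriers and $t_iN_i\le3Bt_i$ of its own items.
\end{proof}

\paragraph*{The fine instance.}
It remains to enforce $a_i=b_i$ and the equalities in $M$. We multiply all coarse positions by a large integer $K$, and then add small offsets.

For the $e$-th pair $ij\in M$, let $o_i=o_j=10Be$. At each point $o_i-2h$, $0\le h\le3B$, put one carrier of type $i$, one of type $j$, and a bin of demand $6(t_i+t_j)$. At each of the $3B$ midpoints between these bins, put $(t_i+t_j)/2$ fillers. This places all central items, and the new bins together replace the centre.

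Define
\[F_i(N)=\sum_{0\le h<N}(2h-o_i)+\sum_{N<h\le3B}(o_i-2h)=2N^2-3B(3B+1)+o_i(3B-2N).\]
The only mixed term of $F_i(B+2b-a)$ is $-8ab$. So there are integer polynomials $P_i,Q_i$ with
\begin{equation}\label{eq:split}
F_i(B+2b-a)=4(a-b)^2+P_i(a)+Q_i(b).
\end{equation}
Put $Q_0=P_{m+1}=0$. For every stage $i$ and every $(b,a)\in R_i$, take the group of the first of its three steps. Add the offset $Q_i(b)+P_{i+1}(a)$ to the position of the left end link of that group.

Let $W$ bound the absolute values of all offsets, and let $E$ be the sum of all sizes and demands. Set
\[K=(2W+1)E+1,\qquad \beta=K\beta_0+3B\tau/2.\]

\begin{proof}[Proof of Theorem~\ref{thm:w1}]
Suppose first that the fine instance has a plan of cost at most $\beta$. We may take it to be normal. Forgetting the offsets gives a normal coarse plan, whose cost $C$ satisfies $KC\le\beta+2WE<K(\beta_0+1)$. By Lemma~\ref{lem:proper} this plan is proper. Let $a_i,b_i,N_i$ describe its execution.

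We compute by how much the fine cost exceeds $K\beta_0$. Let $q_i=o_i-2N_i$, and let $y_i$ be the final position of the carrier of type $i$ that stays behind. A carrier of type $i$ starting at $x$ contributes
\[
\begin{array}{ll}
-x\ \ge\ -q_i-|x-q_i| & \text{if it goes to the port,}\\
x\ \ge\ q_i-|x-q_i| & \text{if it goes to the dump,}\\
|x-y_i|\ \ge\ |q_i-y_i|-|x-q_i| & \text{if it stays behind.}
\end{array}
\]
The sum of the right sides does not depend on which carriers take which role. All three bounds are tight when the carriers to the right of $q_i$ go to the port and those to the left go to the dump. Type $i$ therefore contributes at least $F_i(N_i)+|q_i-y_i|$.

The shifted end links that are used are those of the selected pairs. They contribute $-\sum_{i=1}^m(P_i(a_i)+Q_i(b_i))$. Each filler contributes at least $1$, with equality only if it moves to an adjacent bin and supplies that bin alone. All remaining contributions are nonnegative. By \eqref{eq:split},
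\[\text{cost}\ \ge\ \beta+\sum_{i=1}^m\big(4(a_i-b_i)^2+|q_i-y_i|\big).\]

Hence all these bounds are tight. In particular $a_i=b_i$; call this value $v_i$, so that $N_i=B+v_i$. Moreover, every filler supplies a single bin, and the remaining carrier of type $i$ supplies all of its size $6t_i$ to the bin at $q_i$. The demand of that bin and the size of a filler are multiples of $12$, but $6t_i$ is not. So the bin receives a second carrier, of some type $j\ne i$ with $q_j=q_i$. Different pairs of $M$ occupy disjoint intervals, so $ij\in M$ and $N_i=N_j$. Thus $v_i=v_j$, and $v_1,\dots,v_m$ solves \textsc{Paired-Path}.

Conversely, given a solution $v$, take the execution with $a_i=b_i=v_i$ and its proper plan. Keep the carrier of type $i$ at $q_i$ in place. Send those to its right to the port and those to its left to the dump. For $ij\in M$, the two carriers at $q_i=q_j$ fill their bin. The fillers of the pair each move one unit away from $q_i$ and fill its other bins. This is a direct plan of cost exactly $\beta$.

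All numbers in the construction are bounded by $2^{O(m)}B^{O(1)}$. Lemma~\ref{lem:supply} therefore gives an equivalent unary instance of \textsc{Barrier-Coverage} of size $2^{O(m)}B^{O(1)}$. Its radii are $1,2,3,6,12,6t_1,\dots,6t_m$. So $d=m+5$ and $r_{\max}=2^{O(m)}$, and both claims follow.
\end{proof}

\section{Conclusion}

For equal radii, order preservation is not needed to solve barrier coverage efficiently. Lemma~\ref{lem:interleave} takes its place, both in the plane and in the presence of weights. With different radii the problem is hard already on a line, even when the largest integer radius is the parameter. We leave three questions open.
\begin{enumerate}
\item Is there a combinatorial algorithm of low polynomial running time for \Seg? Ours uses the ellipsoid method.
\item What is the complexity of \Bd{} if sensors may remain unused? Case 3 of Lemma~\ref{lem:interleave} needs all of them to be deployed.
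\item Are \Seg{} and \WL{} still polynomial for two distinct radii?
\end{enumerate}

\appendix
\section{Missing proofs}

\begin{proof}[Proof of Lemma~\ref{lem:poly}]
Let $\zeta$ be a sufficiently small constant multiple of $\eta$. Each $c_i$ is Lipschitz, with constant $1$ for \Seg{} and with the perimeter as constant for \Bd. Choose $\delta$ so that $c_i$ changes by at most $\zeta$ over a distance $\delta$. It then suffices to approximate $c_i$ on $\Gamma$ within $O(\zeta)$.

The interval $J$ splits into polynomially many pieces on which $c_i(y)=a+\sqrt{q(y)}$. Here $a$ is a sum of square roots of rationals, and $q(y)$ is the squared distance from a fixed rational point to the destination $y$. For \Seg{} and for a disc there is one piece. For a polygon, the pieces are the parts into which the shortest path map of $s_i$ cuts the edges~\cite{GHLST}. Their endpoints are rational points of the plane, so the parameters and costs of the endpoints can be approximated efficiently. Locate each such parameter within $\delta$. Make each grid point within $2\delta$ of the estimate a run of its own, and give it the approximate cost of that endpoint. Every remaining run lies within a known piece.

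On a piece, $q$ is a quadratic polynomial or a linear combination of $1$, $\cos2\pi y$ and $\sin2\pi y$. Truncating the Taylor series and rounding the coefficients gives a rational polynomial $\tilde q$ of polynomial size with $q\le\tilde q\le q+\zeta^2$. Then $|\sqrt{\tilde q}-\sqrt q|\le\zeta$.

Split each run further into polynomially many runs on which either $\tilde q\le\zeta^2$, or $4^{e-1}\le\tilde q\le4^e$ for an integer $e$. In the first case, approximate $\sqrt{\tilde q}$ by $0$. In the second case, write $\sqrt{\tilde q}=2^e\sqrt{1-v}$ with $v=1-4^{-e}\tilde q\in[0,3/4]$. The Taylor series of $\sqrt{1-v}$ converges geometrically on this interval, so polynomially many terms give error at most $\zeta$. Adding a rational approximation of $a$ completes the construction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:supply}]
Translate the instance so that all positions lie in $[0,Z]$ for an integer $Z$. Let $E$ be the sum of all sizes and demands, and let $D=3E^2$. Divide the barrier $[0,2D(Z+1)]$ into cells of length $2$. For each bin $j$, leave the $g_j$ cells starting at $2Dz_j$ empty. Cover every other cell by its own sensor of radius $1$. Item $i$ becomes a sensor of radius $s_i$ at $2Dx_i$. The budget is $\beta'=2D\beta+2E^2$.

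Given a direct plan of cost at most $\beta$, place the items that supply bin $j$ side by side, starting at $2Dz_j$. They cover the empty cells of that bin, and each lies within $2E$ of $2Dz_j$. There are at most $E$ items, so the total movement is at most $\beta'$.

Conversely, take a cover of cost at most $\beta'$. Choose $\theta\in(0,2)$ uniformly at random, and call the points of $\theta+2\mathbb Z$ \emph{marks}. Almost surely, a sensor of radius $s$ covers exactly $s$ marks, both before and after its move. For a unit sensor, the new mark minus the old mark has expectation equal to the displacement, and never has the opposite sign. So the expected distance between the two marks equals the movement. Fix such a $\theta$ for which these distances sum to at most the total movement of the unit sensors.

Assign every mark in the barrier to a sensor that covers it after the move. From each mark in an empty cell, start a walk: while the current mark is assigned to a unit sensor, go to the old mark of that sensor. This rule is injective and never leads into an empty cell. Hence the walks are finite and disjoint, and they end at marks assigned to items.

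Let $f_{ij}$ count the walks from bin $j$ to item $i$, and let $2Dy_i$ be the final position of item $i$. This is a plan. A walk from $j$ to $i$ has length at least $2D|y_i-z_j|-2E$, and there are at most $E$ walks. The plan therefore costs at most $(\beta'+2E^2)/(2D)<\beta+1$. Making it normal gives a plan of cost at most $\beta$.
\end{proof}

\end{document}
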